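\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Ass}[1]{{\bf [#1]}}
\newcommand{\proof}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{Sharp two-sided bounds for degenerate processes\\ with homogeneous polynomial drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Abstract:}
We estimate the joint density of a Brownian motion and of the time integral of a homogeneous polynomial of it, such as $|x|^k$ or $\sum_i x_i^k$. Our upper and lower bounds hold for all times and on the whole support, and they differ only by a multiplicative constant. Away from the boundary of the support they are expressed through the value function of the associated control problem. Near the boundary the value function has to be corrected by a term involving the ground state energy of an anharmonic oscillator, and the prefactor is explicit. The proofs combine Laplace's method, Molchanov's midpoint argument and a sharp estimate of the heat kernel of the oscillator.

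\section{Introduction}

Let $W$ be a Brownian motion in $\R^n$, and write $x_{1,n}=(x_1,\dots,x_n)$ for $x\in\R^{n+1}$. This paper is about the transition density $p(t,x,\xi)$ of
\begin{equation}\label{PROC}
X^{1,n}_t=x_{1,n}+W_t,\qquad X^{n+1}_t=x_{n+1}+\int_0^tV(X^{1,n}_s)\,ds,
\end{equation}
that is, the fundamental solution of $\mathscr L=\frac12\Delta_{x_{1,n}}+V(x_{1,n})\partial_{x_{n+1}}-\partial_t$. Here $V$ is a homogeneous polynomial of degree $k\ge2$ satisfying one of the following assumptions.
\begin{description}
\item[\Ass{V1}] $V$ takes both signs, and $\nabla V(v)\ne0$ for $v\neq0$.
\item[\Ass{V2}] $k$ is even, and $V(v)=|v|^k$ or $V(v)=\sum_{i=1}^nv_i^k$.
\end{description}
For odd $k$, $\sum_iv_i^k$ satisfies \Ass{V1}. The operator $\mathscr L$ satisfies the weak H\"ormander condition, so $p$ is smooth in $(t,x,\xi)$ for $t>0$ (see \cite{IK}). Under \Ass{V2} it vanishes for $\xi_{n+1}\le x_{n+1}$.

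\medskip
We first review what is known. For linear $V$ the process is Gaussian, and Gaussian bounds persist for a large class of nonlinear perturbations (Delarue and Menozzi \cite{DM}). The closest work to ours is that of Cinti, Menozzi and Polidoro \cite{CMP}, who studied $|v|^k$ and $\sum_iv_i^k$ by means of Harnack chains and Malliavin calculus; see also the survey \cite{CP}. They identified a Gaussian regime, a heavy-tailed regime and a regime near the boundary of the support. Their bounds have the form $C^{\pm1}e^{-C^{\mp1}(\cdots)}$, and in the heavy-tailed regime the upper and the lower bound are centred at different points. The ratio of the two bounds is therefore exponentially large. Bounds in terms of a value function were obtained for the Geman--Yor process by Cibelli, Polidoro and Rossi \cite{CPR}. Ben Arous and L\'eandre \cite{BL} showed that a drift can produce exponential decay on the diagonal.

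Exact asymptotics are available in particular limits. For $L^p$ functionals of the one-dimensional Brownian motion and bridge issued from the origin we refer to Fatalov \cite{F1,F2}, where the role of the ground state of a Schr\"odinger operator is apparent. For $k=2$, $n=1$, Aurzada, Lifshits and Schickentanz \cite{ALS} obtained small deviation results with some uniformity in the starting point. We are not aware of an estimate of $p$ with the exact exponent that is uniform in $(t,x,\xi)$.

\medskip
We prove such an estimate, with no loss other than a multiplicative constant. Away from the boundary of the support we use Laplace's method on the space of bridges. Minimizers of the control problem may be degenerate or non-unique, and we handle this by splitting the time interval in two. This idea is due to Molchanov \cite{Mo}; it was developed for sub-Riemannian heat kernels by Barilari, Boscain and Neel \cite{BBN} and by Neel and Sacchelli \cite{NS}. Near the boundary we use Cram\'er's exponential change of measure, and log-concavity gives the required local limit estimate. This step needs the heat kernel of $-\frac12\Delta+V$ up to constants. At a fixed time that kernel is described by intrinsic ultracontractivity (Davies and Simon \cite{DS}), and global bounds with different constants in the exponents are known (Chen and Wang \cite{CW}). Proposition \ref{HEAT} below gives the exact exponent for all times.

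The results are stated in Section \ref{RESULTS}. Section \ref{CONTROL} studies the control problem. Sections \ref{INTERIOR} and \ref{BOUNDARY} treat the interior and the boundary regime, and Section \ref{FINAL} completes the proofs.

\section{Main Results}\label{RESULTS}

Unless otherwise stated, $c,C,N$ denote positive constants depending only on $n$ and $V$. We write $f\asymp g$ when $cg\le f\le Cg$. In contrast with \cite{CMP}, this symbol allows \emph{no} constant inside an exponential. Given $t>0$ and $x,\xi\in\R^{n+1}$, set
\begin{gather*}
a=x_{1,n},\qquad b=\xi_{1,n},\qquad y=\xi_{n+1}-x_{n+1},\qquad m=\int_0^tV\Big(a+\frac st(b-a)\Big)ds,\\
R=|a|+|b|,\qquad r=R+(|y|/t)^{1/k},\qquad \rho=\sqrt t+r .
\end{gather*}
The value function of the control problem associated with \eqref{PROC} is
\begin{equation}\label{VALUE}
S(t,x,\xi)=\inf\Big\{\frac12\int_0^t|\dot\g|^2ds:\ \g(0)=a,\ \g(t)=b,\ \int_0^tV(\g)\,ds=y\Big\}.
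\end{equation}

Under \Ass{V2} a controlled path can rest at the origin for free, whereas the process cannot. To account for this, let $E_0$ be the lowest eigenvalue of $-\frac12\Delta+V$ on $\R^n$, and put
\begin{gather}
\alpha=\frac2{k+2},\qquad \kappa=\frac k2(\alpha E_0)^{1+2/k},\nonumber\\
S^*(t,x,\xi)=\inf_{0<z\le t^{1+k/2}}\Big\{S\big(t,x,(b,\xi_{n+1}-z)\big)+\kappa\,\frac{t^{1+2/k}}{z^{2/k}}\Big\}.\label{SSTAR}
\end{gather}
Under \Ass{V1} we set $S^*=S$.

Let $\delta>0$ be a small constant, fixed in Section \ref{BOUNDARY}. The \emph{boundary regime} is the set where \Ass{V2} holds and $0<y<\delta t(\sqrt t+R)^k$. The \emph{interior regime} is the set where \Ass{V2} holds and $y\ge\delta t(\sqrt t+R)^k$, or all of the space under \Ass{V1}. We define
\[
J=\frac{(y-m)^2}{t^3\rho^{2k-2}}\ \text{ (interior regime)},\qquad
J=\frac{R^{k+2}}{y}+\frac{t^{1+2/k}}{y^{2/k}}\ \text{ (boundary regime)}.
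\]
Finally, under \Ass{V2} and for $\la>0$, let $\tau=\min(t,\la^{-\alpha})$ and
\[
\Pi_\la(t,a,b)=\tau^{-n/2}\,\pi(a)\pi(b),
\]
where $\pi\equiv1$ if $k=2$, while for $k\ge4$
\[
\pi(v)=\begin{cases}
(1+\la\tau^2|v|^{k-2})^{-\frac14-\frac n{2(k-2)}}&\text{if }V=|v|^k,\\[2pt]
\prod_{i=1}^n(1+\la\tau^2|v_i|^{k-2})^{-\frac14-\frac1{2(k-2)}}&\text{if }V=\sum_iv_i^k .
\end{cases}
\]

\begin{theorem}\label{MTHM}
Assume \Ass{V1} or \Ass{V2}. The following estimates hold for all $t>0$.
\begin{itemize}
\item[i)] In the interior regime,
\[
p(t,x,\xi)\asymp\frac1{t^{n+3}\rho^{2k-2}}\int_{\R^{n+1}}\exp\big(-S(t/2,x,z)-S(t/2,z,\xi)\big)\,dz .
\]
\item[ii)] There is $\e_0>0$ such that, in the interior regime, if $|y-m|\le\e_0t\rho^k$, or if \Ass{V2} holds and $y\le m$, then
\[
p(t,x,\xi)\asymp\frac{e^{-S(t,x,\xi)}}{t^{(n+3)/2}\rho^{k-1}} .
\]
\item[iii)] In the boundary regime,
\[
p(t,x,\xi)\asymp\frac{\sqrt J}{y}\;\Pi_{J/y}(t,a,b)\;e^{-S^*(t,x,\xi)} .
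\]
\end{itemize}
\end{theorem}

Cases \textit{i)} and \textit{iii)} cover every point at which $p>0$. If a polynomial factor is allowed, they merge into one formula.

\begin{corollary}\label{COR}
In both regimes, $1+S^*(t,x,\xi)-\frac{|a-b|^2}{2t}\asymp1+J$ and
\begin{equation}\label{POLY}
c\,(1+J)^{-N}\le t^{(n+3)/2}\rho^{k-1}\,e^{S^*(t,x,\xi)}\,p(t,x,\xi)\le C\,(1+J)^N .
\end{equation}
In particular,
\begin{equation}\label{ARONSON}
\frac{c\,e^{-\frac{|a-b|^2}{2t}-CJ}}{t^{(n+3)/2}\rho^{k-1}}\le p(t,x,\xi)\le\frac{C\,e^{-\frac{|a-b|^2}{2t}-cJ}}{t^{(n+3)/2}\rho^{k-1}} .
\end{equation}
\end{corollary}

\begin{remark}\rm
The weakest of these statements, \eqref{ARONSON}, has the precision of the main theorem of \cite{CMP}, but it is global and has the same rate on both sides. It shows that the centring is $m$, which is not a fixed multiple of $t(V(a)+V(b))$. In the arXiv version of \cite{CMP}, the hypothesis of the heavy-tailed case includes the points with $a=b$, $|a|\gg\sqrt t$, $y=m$. There $p\asymp t^{-(n+3)/2}|a|^{1-k}$, so that hypothesis has to be restricted. We use no estimate from \cite{CMP}.
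\end{remark}

\begin{remark}\rm
Neither the correction \eqref{SSTAR} nor the integral in \textit{i)} can be dispensed with. Take $t=1$, $a=b=0$ and assume \Ass{V2}. As $y\to0$ we have $S=cy^{2/k}\to0$, while $-\log p\sim\kappa y^{-2/k}$. If $k=2$ and $y\to\infty$, then $p\asymp y^{n/2-1}e^{-\pi^2y/2}$ (Zolotarev \cite{Z}) and $S=\pi^2y/2$. The formula in \textit{ii)} is then off by the factor $y^{(n-1)/2}$.
\end{remark}

\section{The Control Problem}\label{CONTROL}

\subsection{Notations}

Under the map $x\mapsto(t^{-1/2}x_{1,n},t^{-1-k/2}x_{n+1})$, Brownian scaling reduces the time to $1$. It multiplies $p$ by $t^{1+(n+k)/2}$, divides $r$ and $\rho$ by $\sqrt t$, and leaves $S,S^*,J$ unchanged. All our statements are invariant, so \emph{we take $t=1$} unless another time is displayed.

Let $H=H_0^1([0,1],\R^n)$, with norm $|h|_H=\|\dot h\|_2$, and let $B$ be the standard Brownian bridge in $\R^n$. For a continuous path $w$ vanishing at $0$ and $1$, set
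\[
\ell(s)=a+s(b-a),\qquad F(w)=\int_0^1V(\ell+w)\,ds,\qquad I(y)=\inf\big\{\tfrac12|h|_H^2:F(h)=y\big\}.
\]
Then $F(0)=m$ and
\begin{equation}\label{COND}
p(1,x,\xi)=(2\pi)^{-n/2}e^{-|a-b|^2/2}q(y),\qquad S(1,x,\xi)=\tfrac12|a-b|^2+I(y),
\end{equation}
where $q$, the density of $F(B)$, is continuous in $(a,b,y)$. Since $F$ is weakly continuous on $H$, a finite $I=I(y)$ is attained. We denote a minimizer by $h^*$, and the gradient of $F$ in $H$ by $\nabla F$. If $\|w\|_\infty\le M\rho$, then
\begin{equation}\label{DER}
|F'(w)v|\le C_M\rho^{k-1}\|v\|_2,\qquad |F''(w)(v,v')|\le C_M\rho^{k-2}\|v\|_2\|v'\|_2 .
\end{equation}
Distinguishing the cases $R\ge r/2$ and $|y|\ge(r/2)^k$, we also see that
\begin{equation}\label{HIGH}
|F(w)-y|\le\tfrac12(r/2)^k\quad\Longrightarrow\quad\|\ell+w\|_\infty\ge cr .
\end{equation}

We use the Schauder basis of $H$. Its level $\mathcal B_j$, $j\ge0$, consists of the $n2^j$ tent functions of unit norm that are supported on a dyadic interval of length $2^{-j}$ and point in a coordinate direction. For $e\in\mathcal B_j$ we have $\int|e|=2^{-3j/2}/4$ and $\|e\|_2^2=4^{-j}/12$, and we put $\nu_e=2^{-3j/2}$. Note that $\sum_e\nu_e<\infty$. Every path $w$ as above is the uniform limit of $\sum_e\zeta_e(w)e$, and the $\zeta_e(B)$ are independent standard Gaussian variables. Set
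\[
\|w\|_*=\sup_j\max_{e\in\mathcal B_j}2^{-j/4}|\zeta_e(w)| .
\]
Then $\|h\|_*\le|h|_H$, and the $\frac14$-H\"older norm of $w$ is at most $C\|w\|_*$ (Ciesielski \cite{Ci}). The Cauchy--Schwarz inequality across the levels and a union bound give
\begin{equation}\label{SCH}
\|w\|_2^2\le\sum_e\nu_e\zeta_e(w)^2,\qquad\P[\|B\|_*>u]\le Ce^{-u^2/4}.
\end{equation}

\subsection{Some preliminary estimates}

\begin{lemma}\label{SIZE}
\begin{itemize}
\item[(a)] Under \Ass{V1}, or under \Ass{V2} with $y\ge m$, we have $I(y)\le Cr^2$.
\item[(b)] Under \Ass{V2}, for each $y>0$ there is $h\in H$ with $F(h)\le y/2$ and $|h|_H^2\le C(R^2+R^{k+2}/y)$. Moreover $I$ is non-increasing on $(-\infty,m]$.
\item[(c)] Under \Ass{V2}, there is $\delta_0\in(0,1)$ such that $0<y\le\delta_0R^k$ and $F(h)\le y$ imply $|h|_H^2\ge cR^{k+2}/y$. In particular $m\ge\delta_0R^k$.
\end{itemize}
\end{lemma}

\proof (a) Fix $h_\pm\in H$ with $\int V(h_\pm)=\pm1$ (only $h_+$ under \Ass{V2}). For $\theta=Cr$ with $C$ large, $\pm F(\theta h_\pm)\ge|y|$. Apply the intermediate value theorem on the segment from $\theta h_+$ to $\theta h_-$, or to $0$ under \Ass{V2}.

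(b) Let $\ell+h$ go linearly from $a$ to $0$ in time $\min(\frac12,cy/R^k)$, rest at $0$, and go linearly to $b$ in the same time. Monotonicity follows from the intermediate value theorem on segments issued from $0$.

(c) We may assume $|a|\ge|b|$. Since $V(v)\ge c|v|^k$, the path $|\ell+h|$ reaches $|a|/2$ at a time $s\le Cy/R^k$, and $s\le1/8$ if $\delta_0$ is small. Then $|h(s)|\ge|a|/4$, and $|h|_H^2\ge|h(s)|^2/s$. \qed

\begin{lemma}\label{ND}
Suppose that $\|\ell+w\|_\infty\ge\rho/M$ and $\|w\|_*\le u$, where $u\ge\rho$. If $2^j\ge C_M(u/\rho)^4$, there is $e\in\mathcal B_j$ with $|F'(w)e|\ge c_M2^{-3j/2}\rho^{k-1}$.
\end{lemma}

\proof Let $\g=\ell+w$, and let $v=\g(s_0)$ satisfy $|v|\ge\rho/M$. As $V$ is homogeneous with no non-zero critical point, $|\partial_iV(v)|\ge c|v|^{k-1}$ for some $i$. On a dyadic interval of level $j$ containing $s_0$ we have $|\g-v|\le Cu2^{-j/4}$, which is a small multiple of $|v|$. There $\partial_iV(\g)$ has constant sign and modulus at least $c|v|^{k-1}/2$. Take the tent function on this interval in direction $i$. \qed

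We call the data $(a,b,y)$ \emph{$D$-regular}, for $D\ge1$, if $r\ge1/D$ and $I\le Dr^2$. Then $r\asymp\rho$, with constants depending on $D$. By Lemma \ref{SIZE}, all interior data are $D$-regular for a fixed $D$, except possibly when \Ass{V1} holds and $r\le1$. We also consider the quadratic growth condition
\begin{description}
\item[\Ass{Q}] $\tfrac12|h|_H^2\ge I+D^{-1}|h-h^*|_H^2$ for every $h\in H$ with $F(h)=y$.
\end{description}

\begin{lemma}\label{PEN}
For $D$-regular data the following hold, with constants depending on $D$.
\begin{itemize}
\item[(a)] Let $L=C\rho^{2-k}$. For each $h\in H$ there is $\hat h\in H$ with $F(\hat h)=y$ and
\[
\tfrac12|h|_H^2+L|F(h)-y|\ge\tfrac12|\hat h|_H^2+\tfrac18|h-\hat h|_H^2 .
\]
\item[(b)] $I\asymp\rho^{2-2k}(y-m)^2$.
\item[(c)] If $D\ge8$, then \Ass{Q} holds when $|y-m|\le c\rho^k$, and also when \Ass{V2} holds and $y\le m$.
\end{itemize}
\end{lemma}

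\proof Put $C_0=\sqrt{2D}$, so that $|h^*|_H\le C_0\rho$. If $|h|_H\ge2C_0\rho$, then
\begin{equation}\label{FAR}
\tfrac12|h|_H^2\ge\tfrac12|h^*|_H^2+\tfrac18|h-h^*|_H^2 .
\end{equation}
If $|h|_H\le2C_0\rho$, we claim that there is $\hat h$ with
\begin{equation}\label{PROJ}
F(\hat h)=y,\qquad|\hat h-h|_H\le C\rho^{1-k}|F(h)-y| .
\end{equation}
Let $c_1$ be small. When $|F(h)-y|\ge c_1\rho^k$, take $\hat h=h^*$. Otherwise \eqref{HIGH} and Lemma \ref{ND} give a unit vector $e$ with $|F'(h)e|\ge c\rho^{k-1}$. By \eqref{DER} this bound persists, up to a factor $2$, at $h+se$ for $|s|\le c'\rho$. Solving $F(h+se)=y$ gives \eqref{PROJ}.

(a) In the first case take $\hat h=h^*$. In the second, $|\hat h-h|_H\le C\rho$, so that $\frac12|\hat h|_H^2+\frac18|h-\hat h|_H^2\le\frac12|h|_H^2+C\rho|\hat h-h|_H$. We conclude by \eqref{PROJ}.

(b) Use \eqref{PROJ} with $h=0$, and $|F(h^*)-F(0)|\le C\rho^{k-1}|h^*|_H$.

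(c) By \eqref{HIGH} and Lemma \ref{ND}, $|\nabla F(h^*)|_H\ge c\rho^{k-1}$. Hence $h^*=\mu\nabla F(h^*)$, with $|\mu|\le C\rho^{2-2k}|y-m|$ by (b). If $F(h)=y$, then
\[
\tfrac12|h|_H^2-I=\tfrac12|h-h^*|_H^2-\mu\big[F(h)-F(h^*)-F'(h^*)(h-h^*)\big].
\]
By \eqref{FAR} we may assume $|h|_H\le2C_0\rho$. The bracket is then at most $C\rho^{k-2}|h-h^*|_H^2$ in modulus, which settles the first case. In the second case the bracket is non-negative by convexity, and $\mu\le0$. Indeed, if $\mu>0$ then $F(\theta h^*)<y\le F(0)$ for some $\theta\in(0,1)$, contradicting minimality. \qed

\subsection{Midpoints}

Condition \Ass{Q} can fail, but it holds on each half of an almost minimizing path. Write $\mathcal E(\g)=\frac12\int|\dot\g|^2$ and
\[
\mathcal H(z)=S(1/2,x,z)+S(1/2,z,\xi).
\]

\begin{lemma}\label{MID}
For each $D$ there is $\e>0$ with the following property. Suppose that $r>0$, $I\le Dr^2$ and $\mathcal H(z)\le S(1,x,\xi)+\e r^2$. Then, for each of the problems $(1/2,x,z)$ and $(1/2,z,\xi)$, the corresponding value of $r$ is at least $\e r$, and
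\[
\mathcal E(g')-\mathcal E(g)\ge\e\|\dot g'-\dot g\|_2^2
\]
for every minimizer $g$ and every path $g'$ admissible in \eqref{VALUE}.
\end{lemma}

\proof The statement is invariant under $\g\mapsto\theta\g$ and under time reversal. So we take $r=1$ and consider the first half. Suppose that the statement fails along a sequence $\e_j\to0$. Let $g_j$ be the minimizer concerned, and let $\g_j$ be its concatenation with a minimizer of the second half. We pass to subsequences freely. The $\g_j$ converge weakly in $H^1$ and uniformly to a path $\g$, which is admissible for limit data with $r=1$.

A minimizer for the limit data is not identically zero, so $F'\neq0$ at it. By the implicit function theorem, $S$ is therefore upper semicontinuous at these data. It follows that $\g$ is a minimizer and that $\g_j\to\g$ strongly in $H^1$. Moreover $\ddot\g=-\mu\nabla V(\g)$ for some $\mu\in\R$. By uniqueness for this equation, neither $\g$ nor $\nabla V(\g)$ vanishes identically on any interval. The value of $r$ for the first half of $\g$ is positive, since otherwise that half could be replaced by $0$ at lower cost.

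Thus, for large $j$, there are admissible paths $g_j'$ with
\[
\mathcal E(g_j')-\mathcal E(g_j)<\e_j\theta_j^2,\qquad\theta_j:=\|\dot g_j'-\dot g_j\|_2>0 .
\]
The $g_j'$ are bounded in $H^1$, and $\mathcal E(g_j')-\mathcal E(g_j)\to0$. As above, their concatenations with the second half of $\g_j$ converge strongly to a minimizer. This minimizer agrees with $\g$ on $[\frac12,1]$, so it has the same multiplier and equals $\g$. Hence $\theta_j\to0$.

The multipliers $\mu_j$ of $g_j$ converge to $\mu$, as one sees by testing against a fixed $v_0$ supported in $[0,\frac12]$ with $\int\nabla V(\g)\cdot v_0\neq0$. Let $v_j=(g_j'-g_j)/\theta_j$ converge weakly and uniformly to $v$, extended by $0$ to $[0,1]$. The constraint $\int V(g_j')=\int V(g_j)$ gives
\[
\int\nabla V(g_j)\cdot v_j=-\frac{\theta_j}2\Big(\int\nabla^2V(\g)v\cdot v+o(1)\Big).
\]
Consequently $\int\nabla V(\g)\cdot v=0$, and
\[
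\mathcal E(g_j')-\mathcal E(g_j)=\frac{\theta_j^2}2+\mu_j\theta_j\int\nabla V(g_j)\cdot v_j
=\frac{\theta_j^2}2\Big(1-\mu\int\nabla^2V(\g)v\cdot v+o(1)\Big).
\]
Therefore $\mu\int\nabla^2V(\g)v\cdot v\ge1\ge|v|_H^2$. So $v\ne0$, and the second variation $|v|_H^2-\mu\int\nabla^2V(\g)v\cdot v$ is non-positive. But the second variation is non-negative on the hyperplane $\{\int\nabla V(\g)\cdot v=0\}$ of $H$, so $v$ minimizes it there. This yields
\[
\ddot v+\mu\nabla^2V(\g)v=\sigma\nabla V(\g)\quad\text{on }[0,1]
\]
for some $\sigma\in\R$. As $v=0$ on $[\frac12,1]$, we get $\sigma=0$ and then $v\equiv0$, a contradiction. \qed

\section{Laplace's Method and the Interior Regime}\label{INTERIOR}

We shall use Anderson's inequality \cite{An}: if $Z$ is a centred Gaussian path and $f\ge0$ is even with convex superlevel sets, then $u\mapsto\E f(Z+uw)$ is even and non-increasing on $[0,\infty)$, for every path $w$. In this section constants depend on $D$.

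\subsection{Lower bound}

\begin{proposition}\label{LOW}
If $h\in H$ satisfies $F(h)=y$, $|h|_H\le D\rho$ and $\|\ell+h\|_\infty\ge\rho/D$, then $q(y)\ge c\rho^{1-k}e^{-|h|_H^2/2}$.
\end{proposition}

\proof By \eqref{DER} and Lemma \ref{ND}, $\sigma:=|\nabla F(h)|_H\asymp\rho^{k-1}$. Let $e=\nabla F(h)/\sigma$, and write $\langle\cdot,B\rangle$ for the Wiener integral. Decompose $B=\zeta e+B'$, where $\zeta=\langle e,B\rangle$ is independent of $B'$. Then $F'(h)B'=0$. By symmetry and Anderson's inequality, the event
\[
\Omega_0=\{\|B'\|_\infty\le\eta,\ \langle h,B'\rangle\le0\}
\]
has probability at least $\frac12\P[\|B\|_\infty\le\eta]>0$. On $\Omega_0$, the function $f(s)=F(h+B'+se)$ satisfies, by \eqref{DER},
\[
|f(0)-y|\le C\rho^{k-2}\eta^2,\qquad|f'(s)-\sigma|\le C\rho^{k-2}\eta\quad\text{for }|s|\le\eta\le1 .
\]
Fix $\eta$ small. Then $\sigma/2\le f'\le2\sigma$ on $[-\eta,\eta]$, and $f(s)=y$ for some $|s|\le\eta/(2\rho)$. For small $\e$, we thus have $|f-y|<\e$ on an interval of length $\e/\sigma$ inside $[-1/\rho,1/\rho]$. On this interval $|\langle h,e\rangle s|\le D$. The Cameron--Martin formula gives
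\[
\P[|F(B)-y|<\e]=e^{-|h|_H^2/2}\,\E\big[e^{-\langle h,B\rangle};\,|F(h+B)-y|<\e\big]\ge c\,e^{-|h|_H^2/2}\,\e/\sigma .
\]
Divide by $2\e$ and let $\e\to0$. \qed

\subsection{Upper bound}

\begin{proposition}\label{UP}
For $D$-regular data, $q(y)\le C\rho^{1-k}(1+I)^Ne^{-I}$. If \Ass{Q} also holds, then $q(y)\le C\rho^{1-k}e^{-I}$.
\end{proposition}

\proof Let $\Sigma=\{w:|F(w)-y|<\e\}$, with $\e$ so small that \eqref{HIGH} applies on $\Sigma$. On each line $w+\R e$ the function $F$ is a polynomial of degree at most $k$, so it has at most $k$ intervals of monotonicity. Hence
\begin{equation}\label{SLICE}
{\rm Leb}\{s:\ w+se\in\Sigma,\ |F'(w+se)e|\ge\theta\}\le2k\e/\theta .
\end{equation}
Fix $M=\sqrt{8D}$.

\medskip\noindent\emph{Step 1: large paths.}
Let $u\ge M\rho$. On the event $\{B\in\Sigma,\ u<\|B\|_*\le2u\}$, Lemma \ref{ND} applies at a deterministic level $j$ with $2^j\asymp(u/\rho)^4$. So $|F'(B)e|\ge c2^{-3j/2}\rho^{k-1}$ for some $e\in\mathcal B_j$. Moreover, either $\|B-\zeta_ee\|_*>u$ or $|\zeta_e|>u$. We integrate first in $\zeta_e$, use \eqref{SLICE} and \eqref{SCH}, and sum over $e\in\mathcal B_j$. The event then has probability at most $C\e\rho^{1-k}(u/\rho)^{10}e^{-u^2/4}$. Summing over $u=2^iM\rho$, $i\ge0$, gives
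\begin{equation}\label{OUT}
\P[B\in\Sigma,\ \|B\|_*>M\rho]\le C\e\rho^{1-k}e^{-M^2\rho^2/8}\le C\e\rho^{1-k}e^{-I}.
\end{equation}

\noindent\emph{Step 2: the remaining paths.}
Let $B^{(j)}$ be the sum of the levels up to $j$ in the expansion of $B$. Let $U$ be the box $\{\|w\|_*\le M\rho\}$ in the span of these levels, with coordinates $\zeta$. With $L$ as in Lemma \ref{PEN}, put
\[
f(\zeta)=\tfrac12|\zeta|^2+L|F(\zeta)-y| .
\]
By \eqref{DER} and \eqref{SCH}, there is $C_1$, independent of $j$ and of the data, such that both functions $\pm L(F-y)+\frac{C_1}2\sum\nu_e\zeta_e^2$ are convex on $U$. Their maximum is convex too. Hence $f-\frac12\sum(1-C_1\nu_e)\zeta_e^2$ is convex on $U$.

Fix $j_0$ so large that $C_1\nu_e\le\frac12$ at all levels $\ge j_0$, and that Lemma \ref{ND} applies at level $j_0$ on $U\cap\Sigma$. For $j\ge j_0$ write $\zeta=(z,\zeta')$, where $z\in\R^d$ collects the levels below $j_0$. Let $f_0(z)$ be the minimum of $f(z,\cdot)$ on the box, attained at $\zeta^*=\zeta^*(z)$. By the convexity just established, on $U\cap\Sigma$ we have
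\[
\tfrac12|\zeta|^2+L\e\ge f(\zeta)\ge f_0(z)+\tfrac12{\sum}'(1-C_1\nu_e)(\zeta_e-\zeta_e^*)^2,
\]
where the prime restricts $e$ to levels $\ge j_0$. Therefore
\[
\P[B^{(j)}\in U\cap\Sigma]\le e^{L\e}\int dz\,e^{-f_0(z)}\int\mathbf 1_{U\cap\Sigma}(z,\zeta')\,{\prod}'\frac{e^{-(1-C_1\nu_e)(\zeta_e-\zeta^*_e)^2/2}}{\sqrt{2\pi}}\,d\zeta' .
\]
At each point of $U\cap\Sigma$, some $e\in\mathcal B_{j_0}$ satisfies $|F'e|\ge c\rho^{k-1}$. Integrating first in that direction and using \eqref{SLICE}, we bound the inner integral by
\[
C\e\rho^{1-k}{\prod}'(1-C_1\nu_e)^{-1/2}\le C\e\rho^{1-k}.
\]

By Lemma \ref{PEN}(a), $f_0(z)\ge\max(I,|z|^2/2)$, so $\int e^{-f_0}dz\le C(1+I)^{d/2}e^{-I}$. Under \Ass{Q}, the same lemma gives $f(h)\ge I+c|h-h^*|_H^2$, so $\int e^{-f_0}dz\le Ce^{-I}$. These bounds are uniform in $j$. By Fatou's lemma they pass to $\P[B\in\Sigma,\|B\|_*\le M\rho]$. Add \eqref{OUT}, divide by $2\e$ and let $\e\to0$. \qed

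\section{Schr\"odinger Kernels and the Boundary Regime}\label{BOUNDARY}

Throughout this section we assume \Ass{V2}.

\subsection{The heat kernel of the anharmonic oscillator}

Let $K^\la_t(a,b)$ be the heat kernel of $-\frac12\Delta+\la V$. Let $\mathcal A^\la_t(a,b)$ be the minimum of $\int_0^t(\frac12|\dot\g|^2+\la V(\g))ds$ over paths from $a$ to $b$.

\begin{proposition}\label{HEAT}
For all $\la,t>0$ and $a,b\in\R^n$,
\[
K^\la_t(a,b)\asymp\Pi_\la(t,a,b)\exp\big(-\mathcal A^\la_t(a,b)-E_0\la^\alpha t\big).
\]
If $k\ge4$, the minimizing path satisfies $\la|\g_s|^{k-2}\le Cd_s^{-2}$, where $d_s=\min(s,t-s)$.
\end{proposition}

\proof Scaling space by $\la^{1/(k+2)}$ reduces us to $\la=1$, and we drop the superscript. For $k=2$ the claim follows from Mehler's formula
\[
K_t=\big(\sqrt2\,\pi\sinh(\sqrt2\,t)\big)^{-n/2}e^{-\mathcal A_t},\qquad E_0=n/\sqrt2 .
\]
For $V=\sum v_i^k$ the kernel is a product of one-dimensional kernels. So let $V=|v|^k$ with $k\ge4$, and put $\beta=2/(k-2)$.

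\medskip\noindent\emph{Step 1: the minimizer.}
We have $\ddot\g=k|\g|^{k-2}\g$, hence $|\g|''\ge k|\g|^{k-1}$ wherever $\g\ne0$. The equation $\ddot u=ku^{k-1}$ has the solution $c_*s^{-\beta}$, where $c_*^{k-2}=\beta^2/2$. It also has the supersolution $c_*(s^{-\beta}+(t-s)^{-\beta})$. The maximum principle gives the Keller--Osserman bound $|\g_s|\le Cd_s^{-\beta}$, which is the last assertion.

For $a\ne0$ define $\tau_a$ by $c_*\tau_a^{-\beta}=|a|$, and let $\g^a_s=a(1+s/\tau_a)^{-\beta}$. For $a=0$ let $\g^a=0$ and $\tau_a=\infty$. This path solves the same equation as $\g$, and satisfies $\frac12|\dot\g^a|^2=V(\g^a)$ and $|\g^a_s|\le c_*s^{-\beta}$. Since $\nabla V$ is monotone, $|\g-\g^a|$ is convex. It vanishes at $0$, so $|\g_s-\g_s^a|\le C(s/t)t^{-\beta}$ for $s\le t/2$.

Set $\mathsf W_s=\nabla^2V(\g_s^a)$ for $s\le t/2$, and $\mathsf W_s=\nabla^2V(\g^b_{t-s})$ for $s>t/2$. As $\beta(k-2)=2$, we obtain
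\begin{equation}\label{HESS}
\|\mathsf W_s\|\le Cd_s^{-2},\qquad\|\nabla^2V(\g_s)-\mathsf W_s\|\le C/(td_s).
\end{equation}

\noindent\emph{Step 2: reduction to a Gaussian integral for $t\le1$.}
In this proof $B$ is the bridge on $[0,t]$, and $Z(\Theta)=\E e^{-\Theta(B)}$. Let $\mathcal R(v,w)=V(v+w)-V(v)-\nabla V(v)\cdot w$. The Feynman--Kac and Cameron--Martin formulas give
\[
K_t=(2\pi t)^{-n/2}e^{-\mathcal A_t}Z(\Theta_1),\qquad\Theta_1(w)=\int_0^t\mathcal R(\g_s,w_s)\,ds .
\]
We construct an even convex minorant of $\mathcal R(v,\cdot)$. For $v\ne0$ let $Q=(\nabla^2V(v)w\cdot w)^{1/2}\asymp|v|^{k/2-1}|w|$. Since $\nabla^2V(v+w)\ge(1-C|w|/|v|)_+\nabla^2V(v)$, Taylor's formula gives
\[
\mathcal R(v,w)\ge\mathcal R_0(v,w):=\int_0^Q(Q-u)\big(1-Cu|v|^{-k/2}\big)_+du .
\]
Set $\mathcal R_0(0,w)=0$. The function $\mathcal R_0(v,\cdot)$ is even and convex. Both $\mathcal R$ and $\mathcal R_0$ differ from $\frac12\nabla^2V(v)w\cdot w$ by at most $C(|v|^{k-3}|w|^3+|w|^k)$.

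Let $\Theta_0(w)=\int\mathcal R_0(\g_s,w_s)ds$ and $\Theta_2(w)=\frac12\int\mathsf W_sw_s\cdot w_s\,ds$. By Step 1, and because $t\le1$,
\begin{equation}\label{ERR}
|\Theta_0-\Theta_2|+|\Theta_1-\Theta_2|\le C\int_0^t\Big(\frac{|w_s|^2}{td_s}+\frac{|w_s|^3}{d_s^2}+|w_s|^k\Big)ds .
\end{equation}
Let $\Theta\ge0$ be even and convex, and let $\E_\Theta$ be the expectation with weight $e^{-\Theta}/Z(\Theta)$. By Anderson's inequality, $\E[e^{-\Theta}\,|\,B^i_s=u]$ is non-increasing in $|u|$. Hence $\E_\Theta|B_s^i|^j\le\E|B_s^i|^j\le C_jd_s^{j/2}$, and the right-hand side of \eqref{ERR} has $\E_\Theta$-expectation at most $C$. Jensen's inequality gives $Z(\Theta')\ge Z(\Theta)\exp(-\E_\Theta|\Theta'-\Theta|)$. Applying it to $(\Theta,\Theta')=(\Theta_2,\Theta_1)$ and to $(\Theta_0,\Theta_2)$, we find
\[
cZ(\Theta_2)\le Z(\Theta_1)\le Z(\Theta_0)\le CZ(\Theta_2).
\]

\noindent\emph{Step 3: the Gaussian integral.}
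Write $B=l+B'$, where $l$ interpolates $B$ linearly at the times $0,t/2,t$. The path $B'$ consists of two independent bridges and is independent of $l$. Anderson's inequality from above, and symmetry from below, give
\[
\E e^{-\Theta_2(l)}\ \E e^{-\Theta_2(B')}\le Z(\Theta_2)\le\E e^{-\Theta_2(B')} .
\]
By \eqref{HESS}, $\Theta_2(l)\le C|B_{t/2}|^2/t$. Hence $Z(\Theta_2)\asymp\E e^{-\Theta_2(B')}$, which is a product over the two halves.

On the first half, $\mathsf W_s$ has constant eigenvectors and eigenvalues $\nu(\nu-1)(s+\tau_a)^{-2}$. Here $\nu=\beta+1$ with multiplicity $n-1$, and $\nu=\beta+2$ with multiplicity one. For a scalar bridge on $[0,T]$ and continuous $f\ge0$, the Gelfand--Yaglom formula \cite{GY} reads
\[
\E\,e^{-\frac12\int_0^TfB^2}=(T/u(T))^{1/2},\qquad\ddot u=fu,\quad u(0)=0,\quad\dot u(0)=1 .
\]
In our case
\[
u(s)=\frac{\tau_a}{2\nu-1}\big[(1+s/\tau_a)^\nu-(1+s/\tau_a)^{1-\nu}\big]\asymp s(1+s/\tau_a)^{\nu-1}.
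\]
The first half thus contributes $(1+t/\tau_a)^{-(n\beta+1)/2}\asymp(1+t^2|a|^{k-2})^{-(n\beta+1)/4}=\pi(a)$, up to constants. The second half contributes $\pi(b)$. This proves the claim for $t\le1$.

\medskip\noindent\emph{Step 4: $t\ge1$.}
Let $\mathsf d(v)=\frac{2\sqrt2}{k+2}|v|^{1+k/2}$, so that $|\nabla\mathsf d|^2=2V$. We claim that $|\mathcal A_t(a,b)-\mathsf d(a)-\mathsf d(b)|\le C$. The lower bound follows from $\frac12|\dot\g|^2+V(\g)\ge|\frac d{ds}\mathsf d(\g)|$ and $|\g_{t/2}|\le C$. For the upper bound, follow $\g^a$ for time $\frac14$, at cost at most $\mathsf d(a)$. Then go linearly to $0$ in time $\frac14$, rest there, and reach $b$ in the symmetric way.

By the case $t=1$, $K_1(a,b)\asymp\psi(a)\psi(b)$ with $\psi=\pi e^{-\mathsf d}$. The positive ground state $\phi$ therefore satisfies $\phi=e^{E_0}K_1\phi\asymp\psi$. So $K_1(a,b)\asymp\phi(a)\phi(b)$. Applying the semigroup at time $t-1$ gives $K_t(a,b)\asymp e^{-E_0t}\psi(a)\psi(b)$, as required. \qed

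\subsection{The dual problem}

We return to $t=1$ and define
\begin{gather*}
A(\la)=\min_{h\in H}\big\{\tfrac12|h|_H^2+\la F(h)\big\},\qquad\Lambda(\la)=A(\la)+E_0\la^\alpha,\\
\Psi(y)=\inf_{z>0}\big\{I(y-z)+\kappa z^{-2/k}\big\}.
\end{gather*}
By the Feynman--Kac formula and Proposition \ref{HEAT},
\begin{equation}\label{LAP}
\varphi(\la):=\E e^{-\la F(B)}\asymp\Pi_\la\,e^{-\Lambda(\la)},\qquad\Pi_\la:=\Pi_\la(1,a,b).
\end{equation}
Note that $\Pi_{\la'}\asymp\Pi_\la$ whenever $\la'\asymp\la$. Considering the cases $R\ge1$ and $R\le1$ separately, we also have in the boundary regime
\begin{equation}\label{JBIG}
J\ge c\,\delta^{-2/k}(1+R)^2,
\end{equation}
with $c$ independent of $\delta\le1$.

\begin{lemma}\label{DUAL}
For each $y>0$ there is a unique $\la>0$ with $\Lambda'(\la)=y$. It satisfies $\Psi(y)=\Lambda(\la)-\la y$, and
\begin{equation}\label{CURV}
-\Lambda''(\la')\asymp\Psi(y)/\la^2\qquad\text{for }|\la'-\la|\le\la/2 .
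\end{equation}
If $\delta$ is small, then $\Psi(y)\asymp J$ and $\la\asymp J/y$ in the boundary regime. The constants do not depend on $\delta$.
\end{lemma}

\proof Since $F$ is convex, the minimizer $h_\la$ in $A$ is unique. It solves $h_\la=-\la\nabla F(h_\la)$ and is smooth in $\la$ by the implicit function theorem. Differentiating, we get
\[
A'(\la)=F(h_\la),\qquad-\la^2A''(\la)=\big\langle h_\la,({\rm Id}+\la F''(h_\la))^{-1}h_\la\big\rangle_H .
\]
We claim that $-\la^2A''\asymp|h_\la|_H^2$. For $k\ge4$, Proposition \ref{HEAT} and Hardy's inequality give
\[
0\le\la F''(h_\la)(v,v)\le C\int_0^1d_s^{-2}|v_s|^2ds\le C|v|_H^2,
\]
and the claim follows. For $k=2$, expansion in sine series gives
\[
|h_\la|_H^2=\sum_{j\ge1}\frac{8\la^2|a-(-1)^jb|^2}{(\pi^2j^2+2\la)^2},
\]
and $-\la^2A''$ is the same series with the extra factor $\pi^2j^2/(\pi^2j^2+2\la)$. Within each parity class, the terms with $j^2\ge\la$ carry a fixed share of the sum. So the claim holds in this case too.

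Put $G=\Lambda-\la\Lambda'=\frac12|h_\la|_H^2+(1-\alpha)E_0\la^\alpha$. We have shown that $\la G'=-\la^2\Lambda''\asymp G$. Hence $G(\la')\asymp G(\la)$ for $|\la'-\la|\le\la/2$. As $\inf F=0$, we have $\Lambda(\la)=o(\la)$ at infinity, so $\Lambda'$ decreases from $+\infty$ to $0$.

Our choice of $\kappa$ means that $\min_{z>0}(\kappa z^{-2/k}+\la z)=E_0\la^\alpha$. Therefore
\[
\Lambda(\la)=\min_{h\in H,\,z>0}\big\{\tfrac12|h|_H^2+\kappa z^{-2/k}+\la(F(h)+z)\big\},
\]
and the minimizer satisfies $F(h)+z=\Lambda'(\la)$. It follows that $\Psi(y)=\max_{\la'>0}(\Lambda(\la')-\la'y)=G(\la)$ when $\Lambda'(\la)=y$. This proves \eqref{CURV}, and shows that $\Psi$ is convex with $\Psi'(y)=-\la$.

Now let $y\le2^{-k}\delta_0(1+R)^k$, and write $J(y)=R^{k+2}/y+y^{-2/k}$. Lemma \ref{SIZE}(b) and \eqref{JBIG} give $\Psi\le CJ$. Clearly $\Psi\ge\kappa y^{-2/k}$. If $y\le\delta_0R^k$, Lemma \ref{SIZE}(c) gives $\Psi\ge cR^{k+2}/y$. Otherwise $R\le1$ and $y\le1$, so $R^{k+2}/y\le y^{-2/k}/\delta_0$. Thus $\Psi\asymp J$ in this range.

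Since $J(C_2y)\le C_2^{-2/k}J(y)$ for $C_2\ge1$, we can fix $C_2>1$ such that $\Psi(C_2y)\le\Psi(y)/2$ in the boundary regime, provided $\delta\le2^{-k}\delta_0/C_2$. Convexity then gives
\[
\frac{\Psi(y)}{2C_2y}\le\la\le\frac{2\Psi(y/2)}y ,
\]
which completes the proof. \qed

\subsection{A local limit estimate}

\begin{proposition}\label{LLT}
If $\delta$ is small enough, then $q(y)\asymp\frac{\sqrt J}y\,\Pi_{J/y}\,e^{-\Psi(y)}$ in the boundary regime.
\end{proposition}

\proof Take $\la$ as in Lemma \ref{DUAL}, and write $\Psi=\Psi(y)$. Let $\P_\la$ have density $e^{-\la F(B)}/\varphi(\la)$, and set $Y=\la(F(B)-y)/\sqrt\Psi$. For $|u|\le\sqrt\Psi/2$ put $\la'=\la(1-u/\sqrt\Psi)$. By \eqref{LAP},
\[
\E_\la e^{uY}=e^{(\la'-\la)y}\frac{\varphi(\la')}{\varphi(\la)}\asymp\exp\big(-\Lambda(\la')+\Lambda(\la)+\Lambda'(\la)(\la'-\la)\big).
\]
So \eqref{CURV} yields $ce^{cu^2}\le\E_\la e^{uY}\le Ce^{Cu^2}$.

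Fix $u_0>0$ with $ce^{cu_0^2}\ge2e^{u_0}$. By \eqref{JBIG} and Lemma \ref{DUAL}, we can now fix $\delta$ so that $\sqrt\Psi\ge4u_0$. The Paley--Zygmund inequality applied to $e^{\pm u_0Y}$ gives $\P_\la[Y\ge1]\ge c_1$ and $\P_\la[Y\le-1]\ge c_1$. Markov's inequality gives a constant $C_3$ with $\P_\la[Y>C_3]\le c_1/2$.

Gaussian measures are log-concave, and remain so after multiplication by a log-concave density (Borell \cite{Bo}). Since $F$ is convex, $f(u)=\P_\la[Y\le u]$ is a log-concave function. Hence
\[
\frac1{C_3}\log\frac{f(C_3)}{f(0)}\le\frac{f'(0)}{f(0)}\le\log\frac{f(0)}{f(-1)} .
\]
As $c_1\le f(-1)\le f(0)\le1-c_1$ and $f(C_3)\ge1-c_1/2$, we obtain $f'(0)\asymp1$. Finally,
\[
q(y)=f'(0)\,\frac{\la}{\sqrt\Psi}\,e^{\la y}\varphi(\la)\asymp\frac\la{\sqrt\Psi}\,\Pi_\la\,e^{-\Psi},
\]
and we conclude by Lemma \ref{DUAL}. \qed

\section{Final Derivation of the Estimates}\label{FINAL}

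\noindent{\it Proof of Theorem \ref{MTHM} ii).}
Suppose first that \Ass{V1} holds and $r\le1$. Proposition \ref{LOW} shows that $q(y)>0$. Indeed, if $r>0$ we take $h=h^*$. If $r=0$ we take $h=h_++h_-$, with $h_\pm$ as in the proof of Lemma \ref{SIZE} and with disjoint supports. By continuity and compactness $q\asymp1$ on $\{r\le1\}$, where $I$ and $J$ are also bounded.

All other interior data are $D$-regular for a fixed $D\ge8$. By \eqref{HIGH}, Lemma \ref{PEN}(b) and Propositions \ref{LOW} and \ref{UP}, we have throughout the interior regime
\begin{equation}\label{INT}
c\rho^{1-k}e^{-I}\le q(y)\le C\rho^{1-k}(1+I)^Ne^{-I},\qquad1+I\asymp1+J .
\end{equation}
Under the hypotheses of \textit{ii)}, Lemma \ref{PEN}(c) and Proposition \ref{UP} remove the factor $(1+I)^N$. The claim follows from \eqref{COND}. \qed

\noindent{\it Proof of Theorem \ref{MTHM} iii).}
We have $S^*=\frac12|a-b|^2+\Phi$, where
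\[
\Phi=\inf_{0<z\le1}\big\{I(y-z)+\kappa z^{-2/k}\big\}\ge\Psi .
\]
In the boundary regime $y\le\delta_0\max(1,R)^k$. By Lemma \ref{SIZE}(c), either $y\le m$, or else $m<y\le1$ and $R\le1$. In the first case $I$ is non-increasing on $(-\infty,y]$, so $I\le\Psi$ and $\Phi\le\Psi+\kappa$. In the second, $\Phi=\Psi$ and $I\le C$. Thus
\begin{equation}\label{BDY}
I-C\le\Psi\le\Phi\le\Psi+\kappa ,
\end{equation}
and the claim follows from Proposition \ref{LLT}. \qed

\noindent{\it Proof of Corollary \ref{COR}.}
In the boundary regime $J\ge c$. By \eqref{JBIG} and the definition of $J$, the quantities $\rho$, $y$, $1/y$ and $J/y$ are at most $CJ^N$. The prefactor in \textit{iii)} therefore lies between two powers of $J$. We conclude by \eqref{BDY} and Lemma \ref{DUAL}.

In the interior regime we use \eqref{INT}. It remains to check that $|\Phi-I|\le C$ under \Ass{V2}. Since $k\ge2$, Lemma \ref{PEN}(a) gives $I(y)\le I(y')+C|y-y'|$ for every $y'$. Hence $\Phi\ge I-C$. Let $z_0=\min(1,y/2)\ge\delta/2$. The data $(a,b,y-z_0)$ are regular by Lemma \ref{SIZE}, so the same inequality gives $I(y-z_0)\le I(y)+C$. Hence $\Phi\le I+C$. \qed

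\noindent{\it Proof of Theorem \ref{MTHM} i).}
The preceding estimates show that, for each $\eta\in(0,\frac12)$ and \emph{all} $x,\xi$,
\begin{equation}\label{CRUDE}
p(1,x,\xi)\le C_\eta\,e^{-(1-\eta)S(1,x,\xi)} .
\end{equation}
By scaling, the same holds at time $\frac12$. Write $P(z)=p(\frac12,x,z)\,p(\frac12,z,\xi)$ and $S=S(1,x,\xi)$. The Chapman--Kolmogorov equation gives $p(1,x,\xi)=\int P(z)dz$, and $P\le C_\eta e^{-(1-\eta)\mathcal H}$.

If $\mathcal H(z)\le u$, then
\begin{equation}\label{LOC}
|z_{1,n}-a|\le\sqrt u,\qquad|z_{n+1}-x_{n+1}|\le C(R+\sqrt u)^k .
\end{equation}
It follows that $\int e^{-\eta\mathcal H}dz\le C_\eta\rho^k$.

Consider interior data, for which $S\le Cr^2$. Take $\e$ from Lemma \ref{MID}, and set $\mathcal U=\{z:\mathcal H(z)\le S+\e r^2\}$. Suppose first that $r\ge r_1$, where $r_1\ge1/\e$ is a large constant. For $z\in\mathcal U$, Lemma \ref{MID} and \eqref{LOC} show that both half problems have a value of $r$ comparable to $\rho$. Once rescaled to unit time, they are $D'$-regular and satisfy \Ass{Q}, for a fixed $D'$. Propositions \ref{LOW} and \ref{UP} then give
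\[
P(z)\asymp\rho^{2-2k}e^{-\mathcal H(z)}\qquad\text{for }z\in\mathcal U .
\]
On the complement, for a small fixed $\eta$,
\[
\int_{\mathcal U^c}\big(P+e^{-\mathcal H}\big)dz\le C\rho^ke^{-(1-2\eta)(S+\e r^2)}\le C\rho^ke^{-S-\e r^2/2}.
\]
By \eqref{INT}, $p(1,x,\xi)\ge c\rho^{1-k}e^{-S}$. For $r_1$ large, the last integral is therefore at most $\frac12p(1,x,\xi)$. Hence
\[
p(1,x,\xi)\asymp\rho^{2-2k}\int_{\mathcal U}e^{-\mathcal H}dz\asymp\rho^{2-2k}\int_{\R^{n+1}}e^{-\mathcal H}dz .
\]

If $r\le r_1$, then $p(1,x,\xi)\asymp1$ by \eqref{INT}, and $\int e^{-\mathcal H}dz\le C$. Conversely, \eqref{CRUDE} and the Cauchy--Schwarz inequality give
\[
c\le p(1,x,\xi)\le C\int e^{-3\mathcal H/4}dz\le C\Big(\int e^{-\mathcal H}dz\Big)^{1/2}\Big(\int e^{-\mathcal H/2}dz\Big)^{1/2}.
\]
The last factor is bounded, so $\int e^{-\mathcal H}dz\asymp1$. This completes the proof. \qed

\end{document}
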